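\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Tor}{\mathrm{Tor}^{\Z}_1(\mu_F,\mu_F)}
\newcommand{\kind}{K_3^{\mathrm{ind}}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
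\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title{The homology of the Bloch-Wigner complex for $\mathrm{SL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite field $F$ of characteristic not $2$, we give explicit generators for the kernel of the
map from $H_3(\SL(F),\Z)$ to the refined Bloch group, and we calculate this kernel for $\Q$ and several
families of fields. It is infinite whenever $F$ is finitely generated, so the expected integral
refined Bloch-Wigner sequence is not exact. Hutchinson's bound $4$ on the exponent of the homology of his
complex is shown to be optimal. We also answer in the negative Suslin's question whether the
$F^\times$-coinvariants of $H_3(\SL(F),\Z)$ coincide with $\kind(F)$.
\end{abstract}

\maketitle

\section{Introduction}

The Bloch group $\mathcal{B}(F)$ of an infinite field $F$ differs from indecomposable $K_3$ only by roots of
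unity. Extending the theorem of Bloch and Wigner \cite{DS}, Suslin \cite{Sus} showed that
$\kind(F)$ maps onto $\mathcal{B}(F)$, and that in characteristic not $2$ the kernel is $\Tor^\sim$, the
nontrivial extension of $\Tor$ by $\Z/2$. To study the unstable group $H_3(\SL(F),\Z)$ in the same
way, Hutchinson \cite{H1} introduced the \emph{refined Bloch group} $\RB(F)$. His main theorem provides a complex
\begin{equation}\label{eq:complex}
0\to\Tor\to H_3(\SL(F),\Z)\to\RB(F)\to 0
\end{equation}
whose only homology lies in the middle and is annihilated by $4$. Coronado and Hutchinson \cite{CH} later
asked, more generally for local rings, whether there is always an exact sequence
\begin{equation}\label{eq:question}
0\to\Tor^\sim\to H_3(\SL(F),\Z)\to\RB(F)\to 0.
\end{equation}

We recall what is known. Mirzaii and Torres P\'erez proved exactness in characteristic $2$ \cite{MT1}.
When $-1$ is a square, they showed that the kernel of the map to $\RB(F)$ is the image of the homology of the
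monomial subgroup \cite[Theorem 6.6]{MT2}. For certain classes of fields they obtained a version of
\eqref{eq:question} for $\PSL$ \cite{MT3}. Their comparison of $\SL$ with $\PSL$ in \cite{MT4} involves the map
\[
\theta:H_2(\SL(F),\Z)\to H_3(\SL(F),\Z)
\]
given by Pontryagin product with the central element $-1$. They show that $\theta$ vanishes for finite,
quadratically closed and real closed fields but not for the ring $\Z[1/3]$, and they ask whether it
vanishes for all local domains with residue field other than $\F_2$. Most recently, Torres P\'erez \cite{TP}
has stated that \eqref{eq:question} is exact for nondyadic local fields in which $-1$ is not a square.
Our results contradict this last statement; see Remark \ref{rem:TP}.

The aim of this article is to describe the homology of \eqref{eq:complex}. Our main result
(Theorem \ref{thm:main}) is that for every infinite field of characteristic not $2$ there is an exact sequence
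\[
0\to\Tor^\sim\oplus\D(F)\to H_3(\SL(F),\Z)\to\RB(F)\to 0,
\]
in which $\D(F)$ is generated, as an $F^\times$-module, by the image of $\theta$ and by classes $m(a,b)$
carried by a flat $3$-manifold. When $-1$ is a square, $\D(F)$ is a quotient of $I^2(F)/I^4(F)$, where
$I(F)$ is the fundamental ideal of the Grothendieck-Witt ring. The two groups are equal for
$F=\C((t_1))\cdots((t_n))$ (Theorem \ref{thm:laurent}).

The group $\D(F)$ is rarely zero. We show that $\theta$ remembers the tame symbols modulo squares
(Theorem \ref{thm:tame}). Hence $\D(F)$ is infinite for every infinite finitely generated field of
characteristic not $2$, and the questions of \cite{CH} and \cite{MT4} have negative answers.
For $F=\Q(s)$ the group $\D(F)$ contains an element of order $4$ (Theorem \ref{thm:four}), so the constant
in Hutchinson's theorem cannot be lowered.

In Section \ref{sec:calc} we determine $\D(F)$ for $\Q$, for all nondyadic local fields and for some other
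families. For example, there is an exact sequence
\[
0\to\Z/4\oplus\bigoplus_{p\text{ odd}}\Z/2\to H_3(\SL(\Q),\Z)\to\RB(\Q)\to 0,
\]
whereas $H_3(\PSL(\Q),\Z)\cong\RB(\Q)$. For a general field we do not obtain a complete set of
relations among our generators; see Remark \ref{rem:open}.

Finally, Suslin asked (\cite[Question 4.4]{Sah}) whether the natural map
\[
H_3(\SL(F),\Z)_{F^\times}\to\kind(F)
\]
is an isomorphism. It is surjective \cite{HT}, and it is bijective after inverting $2$ \cite{Mir}. We prove in
Section \ref{sec:suslin} that its kernel is not even finitely generated if $F$ is a global field of
characteristic not $2$.

\section{Refined Bloch groups and relative homology}

\subsection{Notation}
Unless we say otherwise, \emph{$F$ is an infinite field of characteristic not $2$}, and homology has
integer coefficients. Let $\an{a}$ be the class of $a$ in $R_F=\Z[F^\times/(F^\times)^2]$, let
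$\pf{a}=\an{a}-1$, and let $\I$ be the augmentation ideal. We put
\[
G=\SL(F),\quad Z=\{\pm1\},\quad \bar G=G/Z,\quad t(a)=\mat{a}{0}{0}{a^{-1}},\quad w=\mat{0}{1}{-1}{0}.
\]
The diagonal, upper triangular and monomial subgroups of $G$ are $T\cong F^\times$, $B$ and $N$, and a bar denotes
the image in $\bar G$. The element $\an{a}$ acts on $H_n(G)$ and $H_n(\bar G)$ through conjugation by any
matrix of determinant $a$. It acts trivially on the image of $H_n(T)$. We write $a\wedge b$ and
$a\wedge b\wedge c$ for Pontryagin products in $H_\bullet(T)$, and also for their images in $H_\bullet(G)$.

We will use the following standard facts, all recalled in \cite{H1}: $H_n(B)=H_n(T)$, $H_1(G)=0$, and
\begin{equation}\label{eq:H2}
H_2(G)\cong I^2(F)\times_{I^2(F)/I^3(F)}K_2(F),\qquad H_2(G)_{F^\times}\cong K_2(F).
\end{equation}
The image of $a\wedge b$ in $K_2(F)$ is $2\{a,b\}$.

The $R_F$-module $\RP(F)$ has generators $[x]$, $x\in F\setminus\{0,1\}$, and relations, for $x\ne y$,
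\[
S_{x,y}:\quad [x]-[y]+\an{x}\Bigl[\frac yx\Bigr]-\an{x^{-1}-1}\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]
+\an{1-x}\Bigl[\frac{1-x}{1-y}\Bigr]=0.
\]
The kernel of the map $[x]\mapsto\pf{x}\pf{1-x}\in R_F$ is denoted $\RP_1(F)$. The spectral sequence of
\cite[Section 4]{H1} has an edge map $H_3(G)\to\RP_1(F)$, which factors through $H_3(\bar G)$. By
\cite[Theorem 4.3]{H1} its image is $\RB(F)$, and $\Tor=H_3(\mu_F)$ injects into $H_3(G)$.

\subsection{Homology relative to the Borel subgroup}
Let $L_q$ be the free abelian group on the $(q+1)$-tuples of distinct points of $\mathbb{P}^1(F)$, so that
$L_\bullet$ is a resolution of $\Z$. Let $W_0=\Ker(L_0\to\Z)$ and $W_1=\Ker(L_1\to L_0)$. We define
\[
\HH_n=\HH_n(F):=H_n(G,B;\Z)=H_{n-1}(G,W_0).
\]
This definition also makes sense for finite fields. There is a long exact sequence
\[
\cdots\to H_n(B)\to H_n(G)\xrightarrow{\ \iota\ }\HH_n\xrightarrow{\ \partial\ }H_{n-1}(B)\to\cdots.
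\]
The map $L_1\to W_0$ induces $j:H_n(T)=H_n(G,L_1)\to\HH_{n+1}$, and $\partial j=\pm(w_*-1)$. In
particular $\partial j(a)=a^{\pm2}$ for $a\in H_1(T)$, and $\partial j=0$ on $H_2(T)$.

If $Z$ acts trivially on a $G$-module $M$, the product with the generator of $H_1(Z)$ defines
$\theta:H_n(G,M)\to H_{n+1}(G,M)$. We have $2\theta=0$, and $\theta$ commutes with $\iota$, $\partial$, $j$ and the action of
$R_F$. On $H_\bullet(T)$ it is the map $x\mapsto(-1)\wedge x$.

\begin{lem}\label{lem:ss}
\begin{enumerate}
\item There is an exact sequence
\[
0\to T/Z\xrightarrow{\ j\ }\HH_2\xrightarrow{\ e\ }I(F)\to0,
\]
and the discriminant of $e(u)$ is the square class of $\partial u$. The map $e\iota$ induces an isomorphism
$H_2(G)/\im H_2(T)\cong I^2(F)$.
\item The edge map $\HH_3\to\RP_1(F)$ is surjective, with kernel
\[
\K:=\theta\HH_2+jH_2(T).
\]
\item The edge map $H_3(\bar G,\bar B;\Z)\to\RP_1(F)$ is surjective, and $\I$ annihilates its kernel.
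\end{enumerate}
\end{lem}

\begin{proof}
Deleting the row $q=0$ from the spectral sequence $E^1_{p,q}=H_p(G,L_q)$ of \cite[Section 4]{H1} gives
a spectral sequence converging to $\HH_{p+q}$. We have $E^1_{p,1}=H_p(T)$, with edge map $j$, and
$E^1_{p,q}=(L_q)_G\otimes H_p(Z)$ for $q\geq2$. The differentials $d^1$ computed there give
\begin{gather*}
E^2_{0,1}=0,\qquad E^2_{1,1}=T/Z,\qquad E^2_{0,2}=I(F),\\
E^2_{1,2}=I(F)\otimes Z,\qquad E^2_{0,3}=\RP_1(F).
\end{gather*}
Since $\partial j(a)=a^{\pm2}$, the map $j$ is injective on $T/Z$. So $d^2:E^2_{0,3}\to E^2_{1,1}$ is zero.
This gives the exact sequence in (1) and the surjectivity in (2).

Up to sign, $e$ is the connecting map $H_1(G,W_0)\to H_0(G,W_1)=\mathrm{GW}(F)$. The statement on discriminants
is the formula $d^2\pf{x}=\an{x}$ in the undeleted spectral sequence \cite[Section 4]{H1}. It follows that $e$
maps $\Ker\partial=\iota H_2(G)$ isomorphically onto $I^2(F)$.

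The map $\theta:E^2_{0,2}\to E^2_{1,2}$ is surjective. So $\theta\HH_2$ maps onto $E^\infty_{1,2}$, which proves (2).
For $\bar G$, the terms $E^1_{p,q}$ with $p\geq1$ and $q\geq2$ vanish. The kernel in (3) is therefore a quotient of
$H_2(\bar T)$, and surjectivity follows from (2).
\end{proof}

\section{The third homology of $\SL(F)$}

\subsection{Statement of the main theorem}
Let $K(F)$ be the kernel of $H_3(G)\to\RB(F)$. If $\bar F$ is an algebraic closure of $F$, we put
\[
\D(F):=K(F)\cap\Ker\bigl(H_3(\SL(F))\to H_3(\SL(\bar F))\bigr).
\]
Let $Q_F$ be the subgroup of $G$ generated by $t(\mu_F)$ and $w$. Let $\omega\in H_3(\bar G)$ be the image of the
generator of $H_3(\an{\bar w})=\Z/2$.

Let $\Pi=\Z^2\rtimes\an{\tau}$, where $\tau$ has infinite order and acts as $-1$. This is the fundamental group of a
closed orientable flat $3$-manifold. For $a,b\in F^\times$, map $\Pi$ to $G$ by sending the basis $e_1,e_2$ of $\Z^2$
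to $t(a),t(b)$ and $\tau$ to $w$. We denote the image of the fundamental class by $m(a,b)\in H_3(G)$.

\begin{thm}\label{thm:main}
Let $F$ be an infinite field of characteristic not $2$.
\begin{enumerate}
\item We have $H_3(Q_F)\cong\Tor^\sim$, and there is a natural exact sequence
\[
0\to H_3(Q_F)\oplus\D(F)\to H_3(\SL(F))\to\RB(F)\to0.
\]
Thus the middle homology of \eqref{eq:complex} is $\mu_F/\mu_F^2\oplus\D(F)$.
\item The $R_F$-module $\D(F)$ is generated by $\theta H_2(G)$ and the classes $m(a,b)$. The projection
$G\to\bar G$ induces an exact sequence
\[
0\to\theta H_2(G)\to\D(F)\to\I^2\omega\to0,
\]
whose outer terms are annihilated by $2$.
\item If $-1$ is a square in $F$, then $\theta$ induces a surjection
\[
I^2(F)/I^4(F)\to\D(F).
\]
\end{enumerate}
\end{thm}

We will use the following result of Mirzaii and Torres P\'erez \cite[Section 3]{MT4}:
\begin{equation}\label{eq:MT}
\text{$H_3(G)\to H_3(\bar G)$ is onto, with kernel $\theta H_2(G)+\im H_3(\an{w})$.}
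\end{equation}

\subsection{The classes $m(a,b)$}

\begin{lem}\label{lem:m}
Let $a,b,c\in F^\times$.
\begin{enumerate}
\item $\pf{c}m(a,b)=c\wedge a\wedge b$, $2m(a,b)=(-1)\wedge a\wedge b$ and $4m(a,b)=0$. Moreover
$2(a\wedge b\wedge c)=0$ in $H_3(G)$.
\item $\iota m(a,b)=\pm j(a\wedge b)$.
\item The image of $m(a,b)$ in $H_3(\bar G)$ is $\pf{a}\pf{b}\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Phi$ be the free group on the set $N$. It acts on $\Z^2$ through $N/T=\{\pm1\}$, and hence
trivially on $H_2(\Z^2)$. So $H_3(\Z^2\rtimes\Phi)=H_1(\Phi)$. The map $\Z^2\rtimes\Phi\to G$ determined by $t(a),t(b)$
thus gives a homomorphism $\Phi\to H_3(G)$. Its value on a word is the class of the corresponding mapping
torus, which depends only on the image of the word in $N$. We obtain a homomorphism $n\mapsto m_n$ from $N$ to
$H_3(G)$, with $m_w=m(a,b)$ and $m_{t(c)}=c\wedge a\wedge b$. Now $\mathrm{diag}(c,1)$ centralizes $T$ and
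conjugates $w$ to $t(c)w$. Also $w^2=t(-1)$, and $t(c)^2$ is a commutator in $N$. All four formulae follow.

(2) The map $\iota$ is the connecting homomorphism of $0\to W_0\to L_0\to\Z\to0$. This sequence contains
\[
0\to M\to\Z\{(0),(\infty)\}\to\Z\to0,\qquad M=\Z\cdot((0)-(\infty)),
\]
on which $\Pi$ acts through $\an{\tau}$. The connecting map of the subsequence is the cap product with the generator
of $H^1(\an{\tau},M)$. It takes the fundamental class of the mapping torus to the class
$\pm(e_1\wedge e_2)\otimes((0)-(\infty))$ of the fibre, and this maps to $\pm j(a\wedge b)$.

(3) The map $\Pi\to\bar G$ factors through $\Delta=\Pi/\an{\tau^2}$. This group acts on the plane, and the quotient is a
sphere with four cone points of order $2$. Thus $H_3(\Delta)=(\Z/2)^4$, with a basis given by the
involutions $\tau$, $e_1\tau$, $e_2\tau$, $e_1e_2\tau$. The basis maps to $\omega$, $\an{a}\omega$, $\an{b}\omega$, $\an{ab}\omega$.

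Let $x,y,z\in H^1(\Delta,\F_2)$ be dual to $e_1,e_2,\tau$. The classes $z^3,z^2x,z^2y,zxy$ separate the elements of
$H_3(\Delta)$, and they take the values $0,0,0,1$ on the sum of the four basis elements. They take the same values on the
fundamental class of $\Pi$, on which $z$ is pulled back from the circle.
\end{proof}

Let $D$ be the submodule of $H_3(G)$ generated by $\theta H_2(G)$ and the $m(a,b)$. By Lemmas \ref{lem:ss}(2) and
\ref{lem:m}(2), $D\subset K(F)$. Over $\bar F$ the group $H_2(G)$ is a quotient of the divisible group $H_2(T)$, so
$\theta=0$. Moreover $m(a^4,b)=4m(a,b)=0$, since $e_1\mapsto e_1^4$ defines a self-covering of degree $4$ of our
manifold. Hence
\begin{equation}\label{eq:DinD}
D\subset\D(F).
\end{equation}

\subsection{The subgroup $Q_F$}

\begin{lem}\label{lem:Q}
The group $H_3(Q_F)$ is isomorphic to $\Tor^\sim$ and contains $H_3(\mu_F)$ with index $|\mu_F/\mu_F^2|$. It injects into
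$H_3(\SL(\bar F))$, and its image in $H_3(G)$ lies in $K(F)$.
\end{lem}

\begin{proof}
The group $Q_F$ is the directed union of the groups $Q=\an{t(\mu_n),w}$, where $\mu_n\subset F$ has even order $n$. Such a
group has order $2n$ and acts freely on $S^3$. So $H_3(Q)=\Z/2n$, with $H_3(\mu_n)$ as its subgroup of index $2$.
This gives the first assertion. Since $n$ is even, every nonzero subgroup of $H_3(Q)$ meets $H_3(\mu_n)$ nontrivially.
As $H_3(\mu_n)$ injects into $H_3(\SL(\bar F))$, so does $H_3(Q)$.

If a subgroup of $\bar G$ fixes a point of $\mathbb{P}^1(F)$, its third homology maps to zero in $\RP_1(F)$.
If $-1$ is not a square, then $H_3(Q)$ is generated by $H_3(\mu_n)$ and $H_3(\an{w})$, and the latter
dies in $H_3(\bar G)$ by \eqref{eq:MT}.

Suppose that $-1=i^2$. Write $\bar Q=C\rtimes\Z/2$ with $C$ cyclic. Since $H_2(C)=0$, the spectral sequence of
this extension shows that $H_3(\bar Q)$ is generated by the images of $H_3(C)$ and $H_3(\Z\rtimes\Z/2)$. Indeed, the spectral
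sequence of $\Z\rtimes\Z/2$ degenerates and maps onto the terms $H_3(\Z/2)$ and $H_2(\Z/2,C)=C/2C$.
As $\Z\rtimes\Z/2=\Z/2*\Z/2$, we see that $H_3(\bar Q)$ is generated by the homology of $C$ and of two reflections.
Finally, $C$ fixes $\infty$ and the reflection $x\mapsto-a^2/x$ fixes $ia$.
\end{proof}

\subsection{The calculation of $K(F)$}

\begin{prop}\label{prop:key}
\begin{enumerate}
\item $D=\D(F)$ and $K(F)=H_3(Q_F)\oplus\D(F)$.
\item $\D(F)\cap\Ker\iota$ is the image of $\bigwedge^3F^\times$, and is contained in $\I\D(F)$.
\item If $u\in\HH_2$ and $\partial u$ is not a square, then $\theta u\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:m}(2), $\iota D=\theta\iota H_2(G)+jH_2(T)$. This group contains $\theta jH_1(T)$. Since
$\partial:\HH_2\to F^\times$ is onto, Lemma \ref{lem:ss}(2) shows that $\theta$ induces a surjection
\[
\vartheta:\ F^\times/(F^\times)^2\cong\HH_2/\bigl(\iota H_2(G)+jH_1(T)\bigr)\longrightarrow\K/\iota D .
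\]
We have $\partial\vartheta(b)=(-1)\wedge b\in\bigwedge^2F^\times$. This vanishes exactly when $b\in\mu_F(F^\times)^2$, as one
checks in finitely generated subgroups $\mu_n\times\Z^r$ of $F^\times$. Hence $\Ker\vartheta\subset\mu_F/\mu_F^2$. Since
$\iota K(F)=\K\cap\Ker\partial$, we also get $\iota K(F)/\iota D=\vartheta(\mu_F/\mu_F^2)$.

The kernel of $\iota$ on $H_3(G)$ is the image of $H_3(T)$. By the K\"unneth formula it is generated by $H_3(\mu_F)$ and
the classes $a\wedge b\wedge c$, which lie in $\I D$ by Lemma \ref{lem:m}(1). Therefore
\[
K(F)/\bigl(H_3(\mu_F)+D\bigr)\cong\vartheta(\mu_F/\mu_F^2).
\]
By Lemma \ref{lem:Q}, $H_3(Q_F)\cap\D(F)=0$. So, by \eqref{eq:DinD}, the left side contains
$H_3(Q_F)/H_3(\mu_F)$, which has order $|\mu_F/\mu_F^2|\le2$. Comparing orders, we find that
$K(F)=H_3(Q_F)\oplus D$ and that $\vartheta$ is injective. The first of these gives (1), and then (2). The second gives (3).
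\end{proof}

This proves Theorem \ref{thm:main}(1). Part (2) follows from Lemma \ref{lem:m}(3) and \eqref{eq:MT}, since $H_3(\an{w})$
meets $\D(F)$ trivially. The same facts give the projective version of the theorem:

\begin{cor}\label{cor:psl}
There is an exact sequence
\[
0\to\frac{H_3(Q_F)}{H_3(\an{w})}\oplus\I^2\omega\to H_3(\PSL(F))\to\RB(F)\to0.
\]
\end{cor}

The element $\bar w$ commutes with $\mat{x}{y}{-y}{x}$ and with $\mathrm{diag}(-1,1)$. Consequently
\begin{equation}\label{eq:norm}
\pf{a}\omega=0\quad\text{whenever } a=\pm(x^2+y^2)\neq0 .
\end{equation}
(Closely related identities appear in \cite{TP}.)

\subsection{The case where $-1$ is a square}
We now prove Theorem \ref{thm:main}(3). Let $i^2=-1$. Every element of $F$ is a sum of two squares, so
$\I\omega=0$ and $\D(F)=\theta H_2(G)$. Since $\theta(a\wedge b)=2(i\wedge a\wedge b)=0$, Lemma \ref{lem:ss}(1) shows that
$\theta$ factors through $I^2(F)$. It remains to show that $\I^2\theta H_2(G)=0$. The following lemma is close in spirit
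to \cite[Theorem 6.6]{MT2}.

\begin{lem}\label{lem:klein}
If $-1$ is a square, then $\I\theta\HH_2\subset jH_2(T)$.
\end{lem}

\begin{proof}
Fix $b\in F^\times$. Let $\Gamma=\an{w_1,w_2\mid w_1^2=w_2^2}$ be the Klein bottle group, an amalgam over the central
subgroup $C=\an{w_1^2}$. Map it to $N$ by $w_1\mapsto w$ and $w_2\mapsto t(b)w$, so that $C$ maps onto $Z$.
Both generators interchange $0$ and $\infty$, and they fix $i$ and $ib$ respectively. So
\[
[w_1]\otimes((0)-(i))-[w_2]\otimes((0)-(ib))
\]
is a cycle. Let $u_b$ denote its class in $H_1(\Gamma,W_0)$, and also its image in $\HH_2$. Lifting the coefficients
to $(i,0),(ib,0)\in L_1$, we find that $e(u_b)$ is represented by $\pm d\bigl((i,0,\infty)-(ib,0,\infty)\bigr)$. That is,
$e(u_b)=\pm\an{i}\pf{b}$. Thus the $u_b$ and $jH_1(T)$ generate the module $\HH_2$. It suffices to show that
$\I\theta u_b\subset jH_2(T)$.

The Mayer-Vietoris boundary of $u_b$ is $\pm((0)-(\infty))\in H_0(C,W_0)$. Hence the boundary of $\theta u_b$ is the same
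element of $H_1(C,W_0)=W_0$, up to sign. The boundary map on $H_2(\Gamma,W_0)$ is injective, because the $\an{w_k}$ are
infinite cyclic. For $M=\Z\cdot((0)-(\infty))$ the boundary map $H_2(\Gamma,M)\to H_1(C,M)=M$ is surjective, because
$H_1(\an{w_k},M)=0$. So $\theta u_b$ comes from $H_2(\Gamma,M)$, and hence from $H_2(N,M)$.

The sequence $0\to\Z\to\Z\{(0,\infty),(\infty,0)\}\to M\to0$ gives an exact sequence
\[
H_2(T)\to H_2(N,M)\to H_1(N)\to H_1(T),
\]
on which the matrices $\mathrm{diag}(a,1)$ act. The last map is the transfer, which kills $T$ and sends $w$ to $-1$. Its kernel is
therefore the image of $T$, on which the action is trivial. So $\I H_2(N,M)$ lies in the image of $H_2(T)$.
\end{proof}

The lemma implies that $\I^2\theta\HH_2=0$. Now let $z\in H_2(G)$. Since $e\iota z\in I^2(F)=\I\cdot I(F)$, we have
$\iota z\in\I\HH_2+jH_1(T)$. Hence $\iota(\I\theta z)=0$. So $\I\theta z$ lies in the image of $H_3(T)$, and $\I^2\theta z=0$.
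This completes the proof of Theorem \ref{thm:main}.

\section{Fields with a discrete valuation}

Let $v$ be a discrete valuation on $F$, with ring $\OO$, uniformizer $\pi$ and residue field $k$ of characteristic
not $2$. The field $k$ may be finite. Let $G_0=\SL(\OO)$, let $G_1$ be its conjugate by $\mathrm{diag}(1,\pi)$, and let
$\Gamma_0=G_0\cap G_1$. Then $\Gamma_0$ is the inverse image of the Borel subgroup of $\SL(k)$, and
$G=G_0*_{\Gamma_0}G_1$ \cite[II.1.4]{Serre}. This decomposition is a standard tool for the homology of $\SL$; see for
instance \cite{HMM}. Excision and reduction give homomorphisms
\[
\rho:H_n(G)\to H_n(G,G_1;\Z)\cong H_n(G_0,\Gamma_0;\Z)\to\HH_n(k).
\]
They commute with $\theta$ and with the action of $\OO^\times$. If $x$ comes from a class in $H_n(G_0)$ with reduction
$\bar x\in H_n(\SL(k))$, then by construction
\begin{equation}\label{eq:rho}
\rho(x)=\iota\bar x,\qquad\rho(\an{\pi}x)=0.
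\end{equation}

The next lemma is well known, but we include a proof.

\begin{lem}\label{lem:tame}
Up to sign, the composite of $\partial\rho:H_2(G)\to H_1(B(k))$ with the projection to $k^\times$ is induced by the tame symbol
$K_2(F)\to k^\times$.
\end{lem}

\begin{proof}
Call this composite $\delta$. It is the Mayer-Vietoris boundary $H_2(G)\to H_1(\Gamma_0)$ followed by reduction of the upper left entry.
It is invariant under $\OO^\times$. The matrix $\mat{0}{1}{\pi}{0}$ interchanges $G_0$ and $G_1$, which changes the sign of the
boundary map. It also interchanges the diagonal entries in $\Gamma_0$. So $\delta$ is invariant under $F^\times$ and factors
through $K_2(F)$.

The group $K_2(F)$ is generated by the symbols $\{a,u\}$ with $u\in\OO^\times$. To compute $\delta\{a,u\}$ we may pass to an
unramified extension and assume that $u=u_1^2$. Then $\{a,u\}$ is the image of $a\wedge u_1$. In the tree of $G$, the
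element $t(u_1)$ fixes the standard apartment and $t(a)$ translates it by $2v(a)$ edges. Two adjacent edges
are interchanged by an element of $N$ which reverses the apartment and inverts $t(u_1)$. So all these edges contribute
equally, and $\delta(a\wedge u_1)=\bar u_1^{\pm2v(a)}=\bar u^{\pm v(a)}$.
\end{proof}

\begin{thm}\label{thm:tame}
If $z\in H_2(G)$ and $\theta z=0$, then the tame symbol of $z$ at $v$ is a square. More precisely, if the tame symbol is not a square, then
$\rho\theta z\ne0$. Thus the tame symbol induces a surjection $\theta H_2(G)\to k^\times/(k^\times)^2$.
\end{thm}

\begin{proof}
Let $u$ be the image of $\rho z$ in $\HH_2(k(s))$, where $s$ is an indeterminate. If the tame symbol of $z$ is not a square in
$k$, then $\partial u$ is not a square in the infinite field $k(s)$. Proposition \ref{prop:key}(3) gives $\theta u\neq0$. But
$\theta u$ is the image of $\rho\theta z$.
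\end{proof}

\begin{cor}\label{cor:fg}
If $F$ is an infinite finitely generated field of characteristic not $2$, then $\D(F)$ is infinite. In particular,
there is no exact sequence \eqref{eq:question}.
\end{cor}

\begin{proof}
Write $F$ as the fraction field of a normal domain of finite type over $\Z[1/2]$. This ring has infinitely many primes of height
one. Their residue fields are finitely generated, and so contain nonsquares. Each element of $K_2(F)$ has trivial
tame symbol at almost all of these primes. By Theorem \ref{thm:tame}, $\theta H_2(G)$ is not finitely generated.
\end{proof}

Next we show that Theorem \ref{thm:main}(3) is optimal.

\begin{thm}\label{thm:laurent}
If $F=\C((t_1))\cdots((t_n))$, then $\D(F)\cong I^2(F)/I^4(F)$, an $\F_2$-vector space of dimension $\binom n2+\binom n3$.
\end{thm}

\begin{proof}
The Witt ring of $F$ is $\F_2[(\Z/2)^n]$, which gives the dimension. We prove by induction on $n$ that $\theta z=0$ implies
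$z\in I^4(F)$, for $z\in I^2(F)$. The case $n=0$ is trivial. Write $F=k((\pi))$.

Classes in $K_2(F)/2$ with square tame symbol come from $K_2(k)/2$. So Theorem \ref{thm:tame} gives $z\in I^2(k)+I^3(F)$.
We can therefore write $z=z_0+\pf{\pi}z_1$ with $z_0,z_1\in I^2(k)$. By \eqref{eq:rho},
\[
0=\rho(\an{\pi}\theta z)=\iota\theta z_1 .
\]
Proposition \ref{prop:key}(2) now gives $\theta z_1\in\I\D(k)=\theta I^3(k)$. By induction $z_1\in I^3(k)$. Hence
$\pf{\pi}z_1\in I^4(F)$, and $\theta z_0$ vanishes over $F$.

The field $k$ is algebraically closed or complete, so it is existentially closed in $k((\pi))$ \cite[Proposition 1.1]{Pop}.
Thus every finitely generated $k$-subalgebra of $F$ admits a $k$-algebra map to $k$, and $H_3(\SL(k))\to H_3(\SL(F))$ is
injective. By induction $z_0\in I^4(k)$.
\end{proof}

\begin{rem}
For $n\geq3$, it follows that the classes $a\wedge b\wedge c$ are not all zero in $H_3(G)$, since they generate $\I\D(F)$.
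They are omitted from the term $E^2_{3,0}$ in the 2011 version of \cite[Section 4]{H1}. We have not used
that calculation, and Theorem \ref{thm:main} shows that the bound $4$ stated there is correct.
\end{rem}

\section{Local and global fields}\label{sec:calc}

\subsection{A duplication formula}
To treat the field $\Q$ we need one more relation for $\omega$. Put $\epsilon=\an{-1}$, and let
\[
\psi(x)=[x]+\epsilon[x^{-1}],\qquad\xi=\psi(-1).
\]
We recall the following from \cite[Section 3]{H2}. We have $2\xi=0$, $\epsilon\xi=\xi$, $\I^2\xi=0$ and
\begin{equation}\label{eq:psi}
\pf{x}\psi(y)=\pf{y}\psi(x),\qquad(1+\an{x})\psi(x)=\pf{x}\xi.
\end{equation}
The element $C_F=[x]+\epsilon[1-x]+\pf{1-x}\psi(x)$ does not depend on $x$. It satisfies $3C_F=\xi$ and
\[
2\pf{x}C_F=\psi(x)-\an{1-x}\bigl(\an{x}[x]+[x^{-1}]\bigr).
\]
After inverting $3$ we therefore have
\begin{align}
[1-x]&=\xi-\epsilon[x]-\epsilon\pf{1-x}\psi(x),\label{eq:one}\\
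(\an{x}-\epsilon)[x]&=\epsilon\pf{x}\psi(x-1).\label{eq:two}
\end{align}

Let $X(x)=(1+\an{x})[x]$. This element lies in $\RP_1(F)$ and is fixed by $\an{x}$. Multiplying \eqref{eq:two} by $1+\an{x}$
shows that it is also fixed by $\epsilon$, once $3$ is inverted. The next lemma refines the classical identity
$[s^2]=2([s]+[-s]+[-1])$.

\begin{lem}\label{lem:dup}
For $s\neq0,\pm1$ we have $[s^2]=X(s)+\an{1-s}(X(-s)+\xi)$ in $\RP(F)[1/3]$.
\end{lem}

\begin{proof}
Let $p=1+s$ and $r=1/p$. The relation $S_{s,s^2}$ reads
\[
[s^2]=X(s)+\an{1-s}Y,\qquad Y=[r]-\an{s}[1-r].
\]
By \eqref{eq:psi}, $\pf{1-r}\psi(r)=\pf{sp}\psi(p)$. So \eqref{eq:one} gives
\[
Y=(1+\an{-s})[r]+\an{s}\xi+(\an{-p}-\an{-s})\psi(p).
\]
Applying \eqref{eq:one} with $x=-s$, we also have
\[
[r]=\epsilon\psi(p)-\epsilon[p]=\epsilon\psi(p)+\xi+[-s]+\pf{-s}\psi(p).
\]
Substituting this, and using $(1+\an{-s})\pf{-s}=0$, we get
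\[
Y=X(-s)+\xi+\epsilon(1+\an{p})\psi(p)+\an{s}(1-\epsilon)\psi(p).
\]
Each of the last two terms equals $\pf{p}\xi$ by \eqref{eq:psi}, so their sum is zero.
\end{proof}

\begin{prop}\label{prop:Q}
If $F=\Q$, then $\I^2\omega=0$.
\end{prop}

\begin{proof}
Let $\bar\HH=H_3(\bar G,\bar B;\Z)[1/3]$, and let $E$ be the kernel of the surjection $\bar\HH\to\RP_1(\Q)[1/3]$. By
Lemma \ref{lem:ss}(3), $\I E=0$. Apply the chain map $\beta^{\infty,1}$ of \cite[Section 6]{H1} to the group $\an{\bar w}$. It
shows that the image of $\omega$ in $\RP_1(\Q)$ is represented by $(1,-1,\infty,0)+(1,-1,0,\infty)$, and so equals
$\an{2}[-1]+\an{-2}[-1]=\an{2}\xi$. Since $\an{2}\omega=\omega$ by \eqref{eq:norm}, $\omega$ maps to $\xi$. Define
\[
\beta(a,b):=\pf{a}\pf{b}\omega\in E.
\]
This pairing is symmetric, and it is bimultiplicative because $\I E=0$. It is killed by $2$. Also $\beta(a,a)=0$, and $\beta(a,b)=0$
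if $b=\pm(x^2+y^2)$.

Comparing Lemma \ref{lem:dup} for $s$ and for $-s$ gives
\[
\pf{1+s}(X(s)+\xi)=\pf{1-s}(X(-s)+\xi).
\]
Choose lifts $X_\pm\in\bar\HH$ of $X(\pm s)$. Then
\[
\pf{1+s}(X_++\omega)-\pf{1-s}(X_-+\omega)\in E,
\]
so this element is killed by $\pf{s}$. On the other hand $\an{s}$ fixes $X(\pm s)$. So $\pf{s}X_\pm\in E$, and
these elements are killed by $\I$. We conclude that
\[
\beta(s,1+s)=\beta(s,1-s).
\]

Put $f(s)=\beta(s,1-s)$ for $s\neq0,1,\infty$, and $f(0)=f(1)=f(\infty)=0$. Note that $f(-1)=0$. We have shown that $f$ is invariant
under $s\mapsto1-s$, $s\mapsto1/s$ and $s\mapsto-s$. These maps generate $\mathrm{PGL}_2(\Z)$, which is transitive on
$\mathbb{P}^1(\Q)$. So $f=0$, and $\beta$ factors through $K_2(\Q)/2$.

By Tate's calculation \cite[\S11]{Mil}, $K_2(\Q)/2$ is generated by $\{-1,-1\}$, the symbols $\{-1,p\}$ for primes
$p\equiv3\pmod4$, and the symbols $\{a,p\}$ for primes $p\equiv1\pmod4$ and $0<a<p$. Each of these has an entry of the form
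$\pm(x^2+y^2)$. Hence $\beta=0$.

It follows that $\I^2\omega$ lies in the image of $H_3(\bar B)$. Now $\bar B=\Q\rtimes\bar T$, where $\bar T$ is torsion-free and
$t(2)$ acts on $\Q$ as multiplication by $4$. So $H_3(\bar B)=H_3(\bar T)=\bigwedge^3\bar T$. By Lemma \ref{lem:m}, the image of this
group is $\I^3\omega$, and it is killed by $\I$. Therefore $\I^2\omega=\I^3\omega=\I^4\omega=0$.
\end{proof}

\subsection{The calculation of $\D(F)$}

\begin{thm}\label{thm:calc}
The map $\theta$ induces an isomorphism
\[
K_2(F)/\bigl(2K_2(F)+\Z\{-1,-1\}\bigr)\cong\D(F)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $F=\Q$. Here $\D(F)\cong\bigoplus_{p\text{ odd}}\Z/2$.
\item[(b)] $F$ is a local field with finite residue field of odd order. Here $\D(F)\cong\Z/2$.
\item[(c)] $F$ is a global field in which $-1$ is a square and which has at most one dyadic place. Here $\D(F)$ is
the $2$-torsion subgroup of the Brauer group.
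\item[(d)] Every quaternion algebra over $F$ is split or isomorphic to $(-1,-1)$. Here $\D(F)=0$, so \eqref{eq:question} is exact.
\end{enumerate}
\end{thm}

Case (d) includes the extensions of $\Q_2$ of odd degree, the real closed fields, and all infinite fields of
characteristic not $2$ and $2$-cohomological dimension at most $1$.

\begin{proof}
In each case $\I^2\omega=0$. For (a) this is Proposition \ref{prop:Q}. In the other cases the elements $\pm(x^2+y^2)$ form a subgroup of
index at most $2$ in $F^\times$, so $\I^2\omega\subset2\I\omega=0$ by \eqref{eq:norm}. Thus $\D(F)=\theta H_2(G)$.

In each case also $I^3(F)=4I(F)$. For (a) this follows from the signature. For (b) and (c), $I^3(F)=0$. For (d), every $2$-fold
Pfister form is hyperbolic or isometric to $\an{1,1,1,1}$. In terms of \eqref{eq:H2}, the group $\I H_2(G)$ is then generated by the elements
\[
(4\pf{a},0)=2\cdot(2\pf{a},\{-1,a\}).
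\]
So $\I H_2(G)\subset2H_2(G)$. Hence $\theta$ induces a surjection $K_2(F)/2\to\D(F)$, and $\I\D(F)=0$. By
Proposition \ref{prop:key}(2), $\iota$ is injective on $\D(F)$.

By Theorem \ref{thm:tame}, an element of the kernel of this surjection has square tame symbol at every nondyadic finite
place. In case (a), the only nonzero such class is $\{-1,-1\}$. In case (b) there is none. In case (c) there is none either, by the
reciprocity sequence for the Brauer group. In case (d), $\{-1,-1\}$ generates $K_2(F)/2$.

It remains to see that $\theta\{-1,-1\}=0$. The symbol is zero in positive characteristic, so by naturality we may take $F=\Q$.
Choose $u\in\HH_2$ with $\partial u=-1$. Then $2u=\iota z$ for some $z\in H_2(G)$. Since $\iota\theta z=2\theta u=0$, we have
$\theta z=0$. The form $e(u)$ has discriminant $-1$, so $e\iota z=2e(u)$ has signature $4$ modulo $8$. Thus $z\notin2H_2(G)$.
So the kernel is nonzero, and it must contain $\{-1,-1\}$.
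\end{proof}

Since $Q_\Q=\an{w}$, Theorem \ref{thm:main} and Corollary \ref{cor:psl} now give:

\begin{cor}
The kernel of $H_3(\SL(\Q))\to\RB(\Q)$ is $\Z/4\oplus\bigoplus_{p\text{ odd}}\Z/2$, and $H_3(\PSL(\Q))\cong\RB(\Q)$.
\end{cor}

\begin{rem}\label{rem:TP}
Case (b) is incompatible with \cite[Theorem 8.7]{TP}, so we give a direct check for $F=\Q_3$. Let $x$ generate
$H_3(\an{w})=\Z/4$. It dies in $H_3(\bar G)$, so $x$ and $\pf{3}x$ lie in $K(F)$. The class $\pf{3}x$ vanishes over $\bar F$, and
$\rho(\pf{3}x)=-\iota\bar x$. Now $\bar x$ has order $4$ in $H_3(\SL(\F_3))$ \cite[Section 3]{H1}, while the Borel subgroup of
$\SL(\F_3)$ has order $6$. So $\iota\bar x\neq0$. Thus $K(\Q_3)$ is strictly larger than $H_3(\an{w})$.
\end{rem}

\subsection{The exponent}

\begin{thm}\label{thm:four}
The class $m(3,s)\in\D(\Q(s))$ has order $4$. Hence the middle homology of \eqref{eq:complex} can have exponent exactly $4$, and
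the summand $\I^2\omega$ in Corollary \ref{cor:psl} can be nonzero.
\end{thm}

\begin{proof}
By Lemma \ref{lem:m}, $2m(3,s)=\pf{s}m(-1,3)$. Apply $\rho$ for the $s$-adic valuation. By \eqref{eq:rho} we obtain
\[
\pm\iota m(-1,3)=\theta j(3)\in\HH_3(\Q).
\]
We show that this class is nonzero over $\Q_3$.

Choose $u\in\HH_2(\Q_3)$ with $\partial(2u)=\partial j(3)$ and $\partial u=3^{\pm1}$. Then $j(3)-2u=\iota z$ for some
$z\in H_2(\SL(\Q_3))$. Since $2I^2(\Q_3)=0$, we have $e\iota z=-2e(u)=-2\pf{3}$. This is nonzero, because $3$ is not a sum of two
squares in $\Q_3$. So $z$ is not divisible by $2$, and $\theta z\neq0$ by Theorem \ref{thm:calc}(b). We saw in the proof of that
theorem that $\iota$ is injective on $\D(\Q_3)$. Therefore $\theta j(3)=\iota\theta z\neq0$.

The last assertion follows from Theorem \ref{thm:main}(2).
\end{proof}

\begin{rem}\label{rem:open}
We do not know $\D(F)$ exactly in general. For example, if $F$ is an extension of $\Q_2$ of even degree, the proof of
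Theorem \ref{thm:calc} shows only that $\D(F)$ has order at most $2$. If $F$ is a number field containing $\sqrt{-1}$ with $d$ dyadic
places, it shows that $\D(F)$ is the quotient of $K_2(F)/2$ by a subgroup of order at most $2^{d-1}$.
\end{rem}

\section{Coinvariants and indecomposable $K_3$}\label{sec:suslin}

\begin{thm}\label{thm:suslin}
Let $F$ be a global field of characteristic not $2$. Then $H_3(\SL(F))_{F^\times}\otimes\Z/2$ is infinite. In particular, the
kernel of $H_3(\SL(F))_{F^\times}\to\kind(F)$ is not finitely generated.
\end{thm}

\begin{proof}
The second statement follows from the first, because $\kind(F)$ is finitely generated. Suppose that the images of
$x_1,\dots,x_r\in H_3(G)$ generate $H_3(G)_{F^\times}\otimes\Z/2$.

The group $H_3(\SL(\bar F))\cong\kind(\bar F)$ (see \cite{Sah}) is divisible. So there is a finite extension $F'/F$, containing $\sqrt{-1}$, over
which every $x_l$ becomes divisible by $2$. The cycles and chains which express this involve only finitely many matrices. By the Chebotarev
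theorem, we can choose a nondyadic finite place of $F'$ at which these matrices are integral, and whose residue field $k$ is the same as that
of its restriction $v$ to $F$. Then each $x_l$ comes from $\SL(\OO)$, we have $\bar x_l\in2H_3(\SL(k))$, and $q=|k|\equiv1\pmod4$.

After localizing at $2$, we have $H_2(B(k))=0$, and the map $H_3(B(k))\to H_3(\SL(k))$ is an injection
$\Z/(q-1)\to\Z/(q^2-1)$ \cite[Section 3]{H1}. Hence $\HH_3(k)\otimes\Z_{(2)}\cong\Z/2$, and $\rho$ gives an
$\OO^\times$-invariant homomorphism
\[
\alpha:H_3(G)\to\Z/2 .
\]
By Theorem \ref{thm:tame}, $\alpha\neq0$. By \eqref{eq:rho}, $\alpha(x_l)=\alpha(\an{\pi}x_l)=0$ for all $l$.

The homomorphism $\alpha\circ(1+\an{\pi})$ is $F^\times$-invariant and vanishes on the $x_l$. It is therefore zero. This means that
$\alpha$ is itself $F^\times$-invariant. Since $\alpha$ also vanishes on the $x_l$, we get $\alpha=0$, a contradiction.
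\end{proof}

\begin{rem}
Over $F=\Q(s)$ there is an explicit element of the kernel. For the $s$-adic valuation, the map
$\partial\rho:H_3(G)\to\bigwedge^2\Q^\times$ is invariant under units, and $\mat{0}{1}{s}{0}$ changes its sign. So its reduction modulo $2$
factors through the coinvariants. If $z\in H_2(G)$ lifts $\{s,2\}$, then $\partial\rho\theta z=(-1)\wedge2$, which is not divisible by $2$.
Thus $\theta z$ is nonzero in $H_3(G)_{F^\times}$. It vanishes over $\bar F$, and hence in $\kind(F)$, which embeds in $\kind(\bar F)$.
\end{rem}

\end{document}
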